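\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newenvironment{pf}{\noindent{\it Proof.}~}{\hfill Q.E.D.\par\medskip}

\begin{document}

\begin{center}
{\Large\bf The $RLL$-Relation in the Elliptic Algebra $U_{q,p}(\slh_N)$\\[2mm]
from the Currents of the Next Rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kojima and Konno built an $L$-operator from contour integrals of the currents of $U_{q,p}(\slh_N)$. They conjectured that it satisfies the dynamical $RLL$-relation, and proved this at level one by means of free field vertex operators. We give a short proof at every level. The two extra currents of $U_{q,p}(\slh_{N+1})$ take the place of the vertex operators. After screening they satisfy $R$-matrix exchange relations, and the $L$-operator appears in their commutator. The $RLL$-relation is then the product of the two exchange relations.
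\end{abstract}

\section{Introduction}

The face type elliptic quantum group can be described by an $L$-operator subject to an $RLL$-relation, or by elliptic analogues of the Drinfeld currents. For $\slh_2$ the two descriptions were connected in \cite{EF,JKOS}. For $\slh_N$, Kojima and Konno \cite{KK} defined half currents as multiple integrals of the currents and took them as the Gauss components of a matrix $\widehat L^+(v)$. Their main claim is
\begin{equation}\label{KKRLL}
R^{+(12)}(v_1-v_2,P+h)\widehat L^{+(1)}(v_1)\widehat L^{+(2)}(v_2)
=\widehat L^{+(2)}(v_2)\widehat L^{+(1)}(v_1)R^{+*(12)}(v_1-v_2,P).
\end{equation}
It is stated as Conjecture 5.1 of \cite{KK} and proved there for $c=1$. That proof realizes the currents and the vertex operators by free fields, establishes the exchange relations with the diagram lemmas of \cite{AJMP}, and writes $\widehat L^+$ as a product of two vertex operators, following Miki \cite{Miki}. Later Konno \cite{K16} proved that the current algebra and the $RLL$-algebra are isomorphic over formal power series in $p$. His proof starts from the $RLL$-algebra and reduces injectivity to the trigonometric theorem of Ding and Frenkel \cite{DF}.

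In this paper we derive \eqref{KKRLL} directly from the relations of the currents, on irreducible highest weight modules of any level. We observe that the currents $f_N,e_N$ of the algebra of the next rank already have the properties for which the vertex operators were needed. Screening them gives a column $\Phi(t)$ and a row $\Psi(s)$. Two inductions, each adding one node of the Dynkin diagram at a time, show that
\begin{itemize}
\item $\Phi$ satisfies the exchange relation with $R$, and $\Psi$ the one with $R^*$;
\item $\Phi(t)$ and $\Psi(s)$ commute apart from two simple poles, and the residue at $s=t$ is the $L$-operator up to a factor independent of the entry.
\end{itemize}
Miki's argument then gives \eqref{KKRLL}. We use no free fields, no intertwiners, no Yang--Baxter equation and no isomorphism between realizations. Besides the definition of the currents, the inputs are classical theta function identities, Verma modules, and Enriquez's form of the Serre relations \cite{E}.

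Several ideas come from earlier work. The last step is Miki's, as in \cite{KK}. Proving exchange relations by symmetrizing an integrand is the method of \cite{AJMP}. Composed currents and their link with Gauss components are studied in \cite{KPT}. Closest in spirit is Ding \cite{D}, who showed in the trigonometric case that a partial Gauss decomposition of an $RLL$-algebra yields currents of Zamolodchikov--Faddeev type. Our argument runs in the opposite direction.

We read three formulae of \cite{KK} in corrected form: the scalar $\rho$, the constants $a_{j,l}$, and the inner contours of $F^+_{j,l}$. The corrections are listed in Appendix A, and \eqref{KKRLL} is proved with them.

Section 2 sets up the currents. Section 3 defines the $L$-operator and states the theorem. Section 4 contains the two inductions, and Section 5 completes the proof. Appendix A passes to complex $p$ and to the gauge of \cite{KK}.

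\section{The Elliptic Algebra $U_{q,p}(\slh_N)$}

\subsection{Notations}

Fix $0<|q|<1$ and a level $c\in\C$, and write $p=q^{2r}$, $p^*=q^{2r^*}=pq^{-2c}$. Until Appendix A, $p$ is an indeterminate. The terms ``Laurent polynomial'' and ``rational function'' are understood modulo each power of $p$. Put $z_v=q^{2v}$, $v_{12}=v_1-v_2$, $\delta(v)=\sum_{n\in\Z}z_v^n$, and
\[
[v]=q^{-v}\frac{(z_v;p)_\infty(p/z_v;p)_\infty}{(p;p)_\infty^2},\qquad
\om(v,s)=\frac{[v+s][1]}{[v][s]},\qquad
\chi(v)=\om(v,1)=\frac{[v+1]}{[v]}.
\]
A star indicates that $p$ is replaced by $p^*$. Our $[v]$ is the theta function of \cite{KK} without the factor $q^{v^2/r}$. The remaining half-integer powers cancel from all relations below. Apart from them, $[v]$ is $1-z_v$ times an invertible Laurent polynomial.

We have $[-v]=-[v]$ and $[v-r]=-q^{2v-r}[v]$, together with the classical identities
\begin{gather}
\om(u,x)\om(v,y)=\om(u-v,x)\om(v,x+y)+\om(v-u,y)\om(u,x+y),\label{fay}\\
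\chi(v)\chi(-v)+\om(v,s)\om(v,-s)=[s+1][s-1]/[s]^2,\label{unit}\\
\om(v,s)=-[1]\sum_{n\in\Z}\frac{z_v^{-n}}{1-q^{-2s}p^n}\qquad(\text{expansion in }z_v^{-1}).\label{kron}
\end{gather}

For dynamical variables $s_{jk}=-s_{kj}$, the $R$-matrix $\bar R(v,s)$ has the following nonzero entries, with the row index written below:
\[
\bar R_{jj}^{jj}=1,\qquad \bar R_{jk}^{kj}=\frac{\om(v,s_{jk})}{\chi(v)}\quad(j\ne k),\qquad
\bar R_{jk}^{jk}=\frac1{\chi(v)}\times\begin{cases}1&(j>k),\\ [s_{jk}+1][s_{jk}-1]/[s_{jk}]^2&(j<k).\end{cases}
\]
Note that $\bar R(0,s)$ is the flip and that $\bar R(v,-s)$ is the transpose of $\bar R(v,s)$.

\subsection{Elliptic currents}

Let $M$ be a highest weight $U_q(\slh_N)$-module of level $c$. Let $\F$ be the field of rational functions in $q^{2P_{j,j+1}}$ $(1\le j<N)$. For $j<l$ put
\[
P_{jl}=P_{j,j+1}+\dots+P_{l-1,l},\qquad \pi_{jl}=P_{jl}+h_j+\dots+h_{l-1},
\]
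and extend antisymmetrically. We write $P+\ep_i$ for $(P_{jl}+\delta_{ij}-\delta_{il})$, and $T_i$ for the shift $P\mapsto P+\ep_i$ on $\F$. All operators act on $(\F\otimes M)[[p]]$.

With $e_j(z,p)$, $f_j(z,p)$, $k_j(z,p)$, $h_{\bar\ep_j}$ and $\kappa$ as defined in \cite[Section 3]{KK}, set
\begin{gather*}
f_j(t)=f_j(q^{j+1-N}z_t,p),\qquad
e_j(t)=-\frac{q-q^{-1}}{\kappa[1]}\,e_j(q^{j+1-N+c}z_t,p)\,T_jT_{j+1}^{-1},\\
K_j(v)=k_j(q^{r+1}z_v,p)\,q^{-h_{\bar\ep_j}}T_j,\qquad H_j(v)=K_j(v)K_{j+1}(v)^{-1}.
\end{gather*}
Here $e_j(z,p)$ and $f_j(z,p)$ are the Drinfeld currents $x_j^\pm(z)$ multiplied by exponentials of the Heisenberg generators that are $1$ modulo $p$. The current $k_j$ is an exponential of the Heisenberg generators, and the creation part of $K_j(v)$ is $1$ modulo $p$. Hence $K_j(v)^{\pm1}$ sends each vector to a Laurent polynomial in $z_v$.

In these variables the defining relations for $f_j$ are
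\begin{gather}
f_j\,g(\pi,P)=g(\pi+\ep_j-\ep_{j+1},P)f_j,\qquad K_j\,g(\pi,P)=g(\pi+\ep_j,P+\ep_j)K_j,\label{shift}\\
\begin{aligned}
{}[t_{12}+1]f_j(t_1)f_j(t_2)&=[t_{12}-1]f_j(t_2)f_j(t_1),\\
[t-s+1]f_j(s)f_{j+1}(t)&=[t-s]f_{j+1}(t)f_j(s),
\end{aligned}\label{ff}\\
K_j(v)f_j(t)K_j(v)^{-1}=\chi(t-v)f_j(t),\qquad K_{j+1}(v)f_j(t)K_{j+1}(v)^{-1}=\chi(v-t)f_j(t),\label{Kf}
\end{gather}
and the Serre relations. In \eqref{shift}, $g$ is any function. In \eqref{Kf} we expand in $z_t/z_v$. All other $f_i$ and $K_i$ commute with $f_j$.

The \emph{mirror image} of a formula is obtained by reversing all products and interchanging $f_j$ with $e_j$, $\pi$ with $-P$, and $[\ ]$ with $[\ ]^*$. The relations for $e_j$ are the mirror images of those for $f_j$. Finally,
\begin{gather}
[e_i(s),f_j(t)]=-\frac{\delta_{ij}}{[1]}\Bigl(\delta(s-t)H_j(t)-\delta(s-t+c)\,q^{-2h_j}H_j(t-r)\Bigr),\label{ef}\\
K_N(v_1)K_N(v_2)=\rho(v_{12})K_N(v_2)K_N(v_1).\label{KK}
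\end{gather}
We take \eqref{KK} as the definition of the scalar function $\rho$.

\subsection{Correlation functions}

Apply a product of the $f_j$ to a weight vector and take a weight component. We call the result a correlation function and denote it by the product itself. Its \emph{denominator} is the product, over all pairs of factors, of the theta function standing in front of that ordered pair in \eqref{ff}. Its \emph{numerator} is the correlation function times the denominator.

Up to sign, the numerator does not depend on the order of the factors. Since any factor can be moved to the right end, the numerator is a Laurent polynomial. Thus a correlation function is a rational function, expanded in the region where the variables decrease from left to right. The Serre relations enter only through the following result.

\begin{lem}[Enriquez \cite{E}]\label{wheel}
\emph{(W1)} The numerator of $f_j(s_1)f_j(s_2)f_{j+1}(t)$ vanishes at $s_1=t$, $s_2=t+1$.\\
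\emph{(W2)} The numerator of $f_j(s)f_{j+1}(t_1)f_{j+1}(t_2)$ vanishes at $s=t_1=t_2+1$.\\
The mirror images also hold.
\end{lem}

In \cite{E} this is proved for the Drinfeld currents. The exponentials in $e_j$ and $f_j$ only contribute invertible Laurent polynomials and change the vectors. Such zeros persist in longer products, because the three factors can be moved next to each other.

\section{Half Currents and the $L$-operator}

An integral over $s$ is taken with the measure $dz_s/2\pi iz_s$, and means a sum of residues.

\begin{dfn}[Composite currents]
For $1\le j\le n<N$, put $\Phi^{[n]}_n=f_n$, $\Psi^{[n]}_n=e_n$, and for $j<n$
\begin{equation}\label{comp}
\begin{aligned}
\Phi^{[n]}_j(t)&=\oint\om(t-s,\pi_{jn}+1)\,\Phi^{[n-1]}_j(s)f_n(t),\\
\Psi^{[n]}_j(t)&=\oint e_n(t)\Psi^{[n-1]}_j(s)\,\om^*(t-s,1-P_{jn}).
\end{aligned}
\end{equation}
Both contours enclose $z_s=0$ and separate the poles $s=t$ and $s=t+1$. The first encloses $s=t+1$, and the second encloses $s=t$.
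\end{dfn}

By induction, $\Phi^{[n]}_j$ satisfies the same exchange relations with the $f_i$, $i>n$, as $f_n$ does, and also (W2). Indeed, the other two factors in its integrand commute with these $f_i$. In particular the integrand at the next step has only the stated poles. The current $\Phi^{[n]}_j$ commutes with $P$ and shifts $\pi$ by $\ep_j-\ep_{n+1}$. The mirror statements hold for $\Psi^{[n]}_j$.

\begin{dfn}[Half currents and $L$-operator]
Put $F_{jj}=E_{jj}=1$ and, for $j\le n<N$,
\[
F_{j,n+1}(v)=\oint\om(v-t,\pi_{j,n+1}+1)\,\Phi^{[n]}_j(t),\qquad
E_{n+1,j}(v)=\oint\Psi^{[n]}_j(t)\,\om^*(v-t,1-P_{j,n+1}),
\]
with the kernels expanded in $z_t/z_v$. For $j,k\le n\le N$ set
\[
L^{[n]}_{jk}(v)=\sum_{m=\max(j,k)}^nF_{jm}(v)K_m(v)E_{mk}(v),\qquad L(v)=L^{[N]}(v).
\]
\end{dfn}

By \eqref{kron}, the half currents send each vector to a Laurent polynomial in $z_v$. So all products of entries of $L$ are defined.

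\begin{thm}\label{main}
On every irreducible highest weight module, of any level $c$,
\begin{equation}\label{RLL}
\bar R(v_{12},\pi)L^{(1)}(v_1)L^{(2)}(v_2)=\rho(v_{12})\,L^{(2)}(v_2)L^{(1)}(v_1)\bar R^*(v_{12},P).
\end{equation}
\end{thm}

\section{Composite Currents as Vertex Operators}

\subsection{Exchange relations}

We need one theta function identity. Put
\[
W_{x,y}(t_1,t_2;s_1,s_2)=\om(t_1-s_1,x)\,\om(t_2-s_2,y)\,\chi(t_1-s_2).
\]

\begin{lem}\label{theta}
We have
\begin{multline}\label{four}
\chi(s_{12})W_{x,y}(t_1,t_2;s_2,s_1)-\om(s_{12},x-y)W_{x,y}(t_1,t_2;s_1,s_2)\\
=\chi(t_{12})W_{y,x}(t_2,t_1;s_1,s_2)-\om(t_{12},x-y)W_{y,x}(t_1,t_2;s_1,s_2).
\end{multline}
\end{lem}

\begin{pf}
We may take $p$ complex. Put $\Omega=\om(t_1-s_2,x)\om(t_2-s_1,y)$ and
\begin{align*}
A&=\chi(t_1-s_1)\chi(s_{12})-\chi(t_2-s_2)\chi(t_{12}),\\
B&=\om(t_1-s_1,x)\om(t_2-s_2,y)\om(s_{12},x-y)-\om(t_1-s_1,y)\om(t_2-s_2,x)\om(t_{12},x-y).
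\end{align*}
The claim is $\Omega A=\chi(t_1-s_2)B$. The residues of the two terms of $B$ at $x=y$ cancel. So $B/\Omega$ is elliptic in each of $x,y$ with at most one simple pole, and hence depends on neither. Setting $x=1$ and letting $y\to0$ gives $B/\Omega=A/\chi(t_1-s_2)$.
\end{pf}

\begin{prop}\label{ZF}
Let $\Phi=(\Phi^{[n]}_j)_{j\le n}$ be a column and $\Psi=(\Psi^{[n]}_j)_{j\le n}$ a row. With $R$-matrices acting on $\C^n\otimes\C^n$, we have the identities of formal series
\begin{align}
[t_{12}+1]\bar R(t_{12},\pi)\,\Phi^{(1)}(t_1)\Phi^{(2)}(t_2)&=[t_{12}-1]\,\Phi^{(2)}(t_2)\Phi^{(1)}(t_1),\label{ZFf}\\
\Psi^{(2)}(s_2)\Psi^{(1)}(s_1)\,[s_{12}+1]^*\bar R^*(s_{12},P)&=[s_{12}-1]^*\,\Psi^{(1)}(s_1)\Psi^{(2)}(s_2).\label{ZFe}
\end{align}
\end{prop}

\begin{pf}
We prove \eqref{ZFf} by induction on $n$. When $n+1<N$, we prove at the same time:
\begin{center}
$(*)$\quad the numerator of $\Phi_j(t_1)\Phi_k(t_2)f_{n+1}(u)$ vanishes at $t_1=u$, $t_2=u+1$.
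\end{center}
For $j=k=n$, and so for $n=1$, the claims are \eqref{ff} and (W1). Write $g_j=\Phi^{[n-1]}_j$, $f=f_n$ and $x_j=\pi_{jn}+1$.

\smallskip
\emph{Step 1: the product $\Phi_j(t_1)\Phi_k(t_2)$ has denominator $[t_{12}+1]$, and $(*)$ holds.}
Let $j,k<n$. By \eqref{ZFf} for $n-1$ and the argument of Section 2.3, the correlation function
\[
G_{jk}=g_j(s_1)g_k(s_2)f(t_1)f(t_2)
\]
has denominator $[s_{12}+1][t_{12}+1]\prod_{i,i'}[t_i-s_{i'}+1]$. Its numerator vanishes on
\[
\text{(a) } s_1=s_2,\qquad \text{(b) } s_1=t_2,\ s_2=t_2+1,\qquad \text{(c) } s_i=t_1=t_2+1\quad(i=1\text{ or }2).
\]
Here (a) is \eqref{ZFf} for $n-1$ at equal arguments, (b) is $(*)$ for $n-1$, and (c) is (W2). By \eqref{shift} and \eqref{ff},
\begin{equation}\label{double}
\Phi_j(t_1)\Phi_k(t_2)=\oint\!\!\oint W_{x_j,\,x_k+\delta_{jk}}(t_1,t_2;s_1,s_2)\,G_{jk}.
\end{equation}
We integrate first over $s_2$, around $z_{s_2}=0$ and $s_2=t_2+1$. Since the product is expanded for small $z_{t_2}$, the $s_1$-contour then encloses all poles except $s_1=t_1$ and $z_{s_1}=\infty$.

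With $D=[t_{12}+1][t_1-s_1][t_1-s_1+1]$, the integrand has denominator
\[
D\,[t_2-s_1+1]\,[s_{12}+1]\,[t_1-s_2]\,[t_2-s_2]\,[t_2-s_2+1].
\]
At $s_2=t_2+1$ the three factors following $D$ divide the numerator, by (a), (b) and (c) respectively. So this residue has denominator $D$. The residue at $z_{s_2}=0$ has denominator $D[t_2-s_1+1]$. Now compute the $s_1$-integral from the residues at infinity and at $s_1=t_1$. The only new factor is $[t_{21}+1]$, and it cancels by (c).

If exactly one index is $n$, we have single integrals
\begin{equation}\label{single}
\begin{aligned}
f(t_1)\Phi_k(t_2)&=\oint\om(t_2-s,\pi_{kn})\chi(t_1-s)\,g_k(s)f(t_1)f(t_2),\\
\Phi_k(t_1)f(t_2)&=\oint\om(t_1-s,\pi_{kn}+1)\,g_k(s)f(t_1)f(t_2).
\end{aligned}
\end{equation}
Compute the first from its inner poles and the second from its outer poles. The only new factor is again $[t_{21}+1]$, and it cancels by (c).

Placing $f_{n+1}(u)$ on the right adds no pole in the integration variables. By (W1), the numerator of each integrand then vanishes at $t_1=u$, $t_2=u+1$, identically in those variables. None of the factors that we cancelled vanishes identically there. This proves $(*)$.

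\smallskip
\emph{Step 2: the exchange relation.}
By Step 1 the right side of \eqref{ZFf} is a Laurent polynomial. So it suffices to prove \eqref{ZFf} for the rational functions. Its entries are
\begin{align}
\chi(t_{12})\Phi_j(t_1)\Phi_j(t_2)&=\chi(t_{21})\Phi_j(t_2)\Phi_j(t_1),\label{diag}\\
\Phi_j(t_1)\Phi_k(t_2)&=\chi(t_{21})\Phi_k(t_2)\Phi_j(t_1)-\om(t_{12},\pi_{jk})\Phi_k(t_1)\Phi_j(t_2)\qquad(j>k),\label{off}
\end{align}
and those with $j<k$. The latter follow by \eqref{unit} from \eqref{off} and its image under $t_1\leftrightarrow t_2$.

Step 1 also shows that all the integrals involved obey one rule, symmetric in $t_1,t_2$: sum the residues at $z_s=0$, $s=t_1+1$ and $s=t_2+1$. In double integrals this is done first for $s_2$ and then for $s_1$. Such a double integral vanishes if its integrand is antisymmetric in $s_1,s_2$. Indeed, our integrands have no pole at $s_{12}=1$. An antisymmetric one therefore has none at $s_{12}=-1$, and the two integrations commute.

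For $j=n>k$, \eqref{off} follows from \eqref{single}, \eqref{ff} and \eqref{fay}.

For $n>j>k$, insert \eqref{double} in \eqref{off}. On the left, rewrite $g_j(s_1)g_k(s_2)$ by \eqref{off} for $n-1$, and interchange $s_1,s_2$ in the first of the two resulting terms. This changes the integrand by an antisymmetric function. On the right, use $\chi(t_{21})f(t_2)f(t_1)=\chi(t_{12})f(t_1)f(t_2)$. The two integrands become the two sides of \eqref{four}, with $x=x_j$ and $y=x_k$, multiplied by $G_{kj}$. So their original difference is antisymmetric.

For $j=k<n$, take $x=x_j$ and $y=x+1$ in \eqref{four}, and note that $\om(v,-1)=-\chi(-v)$. By \eqref{diag} for $n-1$, the symmetrization in $s_1,s_2$ of the integrand of $\chi(t_{12})\Phi_j(t_1)\Phi_j(t_2)$ is the left side of \eqref{four} times $\chi(t_{12})G_{jj}/\chi(s_{21})$. This last factor and the right side of \eqref{four} are symmetric in $t_1,t_2$. Hence \eqref{diag} holds.

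Finally, \eqref{ZFe} is the mirror image of \eqref{ZFf}. Reversing the products reverses the expansions, and in \eqref{comp} the inner and outer poles are interchanged accordingly. So the same proof applies, with $z=0$ and $z=\infty$ interchanged.
\end{pf}

\subsection{The commutator}

We first express the composite currents without integrals. For $j,k<n$ and auxiliary variables $u,w$, put
\begin{gather*}
a=[t-u+1],\qquad b=[t-u],\qquad \alpha(t)=\frac{[1][t-u-\pi_{jn}]}{[-\pi_{jn}]},\\
a^*=[s-w+1]^*,\qquad b^*=[s-w]^*,\qquad \beta(s)=\frac{[1]^*[s-w+P_{kn}]^*}{[P_{kn}]^*}.
\end{gather*}

\begin{lem}\label{H}
We have
\begin{align*}
\alpha(t)\Phi^{[n]}_j(t)&=a\,F_{jn}(u)f_n(t)-b\,f_n(t)F_{jn}(u),\\
\Psi^{[n]}_k(s)\beta(s)&=a^*e_n(s)E_{nk}(w)-b^*E_{nk}(w)e_n(s).
\end{align*}
\end{lem}

\begin{pf}
The products $F_{jn}(u)f_n(t)$ and $f_n(t)F_{jn}(u)$ are integrals of $\Phi^{[n-1]}_j(y)f_n(t)$ against $\om(u-y,\pi_{jn}+1)$ and $\om(u-y,\pi_{jn})\chi(t-y)$, respectively. The contour is that of \eqref{comp}, with $y=u$ outside. So \eqref{fay} gives the first identity for rational functions. The only pole of the two products is cancelled by $a$, so the identity holds for the series. The second identity is proved in the same way, the only pole being cancelled by $b^*$.
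\end{pf}

Set
\[
X^{[n]}_{jk}(t)=L^{[n]}_{jk}(t)K_{n+1}(t)^{-1},\qquad
\xi_j=q^{-2(\pi_{j,n+1}+1)},\qquad \xi_k^*=q^{2(P_{k,n+1}-1)}.
\]

\begin{prop}\label{cross}
Let $q^{2c}\neq1$ and $j,k\le n<N$. Then
\begin{gather}
[\Psi^{[n]}_k(s),\Phi^{[n]}_j(t)]=-\frac1{[1]}\Bigl(\delta(s-t)X^{[n]}_{jk}(t)-\delta(s-t+c)\,\xi_jX^{[n]}_{jk}(t-r)\,\xi_k^*\Bigr),\label{C1}\\
[E_{n+1,k}(w),F_{j,n+1}(u)]=\frac{[1]^*}{[1]}\om(u-w,\pi_{j,n+1}+1)X^{[n]}_{jk}(w)+X^{[n]}_{jk}(u)\,\om^*(w-u,1-P_{k,n+1}).\label{C2}
\end{gather}
\end{prop}

\begin{pf}
\emph{Step 1: \eqref{C1} implies \eqref{C2}.}
Denote by $Z_m$ the coefficient of $z^{-m}$ in a series $Z$, and omit $j,k,n$ from the currents. Then \eqref{C1} says
\[
[\Psi_m,\Phi_l]=-\frac1{[1]}\bigl(X_{m+l}-\xi_jp^l\,X_{m+l}\,\xi^*_kp^{*m}\bigr).
\]
By \eqref{kron}, $F_l=-[1](1-\xi_jp^l)^{-1}\Phi_l$ and $E_m=-[1]^*\Psi_m(1-\xi_k^*p^{*m})^{-1}$. The partial fraction $\frac{1-xy}{(1-x)(1-y)}=\frac1{1-x}+\frac y{1-y}$ gives
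\[
[E_m,F_l]=-[1]^*\Bigl(\frac1{1-\xi_jp^l}X_{m+l}+X_{m+l}\frac{\xi_k^*p^{*m}}{1-\xi_k^*p^{*m}}\Bigr).
\]
Summing with \eqref{kron} yields \eqref{C2}, with both kernels expanded in $z_w/z_u$.

\smallskip
\emph{Step 2: \eqref{C2} for $n-1$ implies \eqref{C1} for $n$.}
The case $j=k=n$, which includes $n=1$, is \eqref{ef}, because $\xi_nH_n\xi_n^*=q^{-2h_n}H_n$. Let $j,k<n$. Abbreviate $F=F_{jn}(u)$, $E=E_{nk}(w)$, $f=f_n(t)$, $e=e_n(s)$, and allow division by $z_u-z_w$. We have $[e,F]=[E,f]=0$ and $[E,F]=Y_1+Y_2$, where $Y_1,Y_2$ are the two terms of \eqref{C2} for $n-1$. Since $L^{[n-1]}$ commutes with $e$ and $f$, \eqref{Kf} and its mirror image give
\[
a^*eY_1=b^*Y_1e,\qquad aY_2f=bfY_2.
\]
Multiply out the two formulae of Lemma \ref{H} in both orders, and use these relations to bring $e$ and $f$ next to each other. The result is $\alpha\Phi^{[n]}_j\Psi^{[n]}_k\beta=\Lambda_{t,s}(fe)$ and $\alpha\Psi^{[n]}_k\Phi^{[n]}_j\beta=\Lambda_{t,s}(ef)$, with the same linear map
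\[
\Lambda_{t,s}(Z)=aa^*\,FZE-ab^*(FE+Y_2)Z-ba^*Z(FE+Y_1)+bb^*\,EZF.
\]
A series $Z$ independent of $u,w$ is determined by $\alpha Z\beta$, as one sees by comparing coefficients in $z_u,z_w$. Hence \eqref{ef} implies
\[
[\Psi^{[n]}_k(s),\Phi^{[n]}_j(t)]=-\frac1{[1]}\bigl(\delta(s-t)X^+(t)-\delta(s-t+c)X^-(t)\bigr)
\]
for some series $X^\pm$. The two delta functions have different supports, so
\begin{equation}\label{Xpm}
\alpha(t)X^+(t)\beta(t)=\Lambda_{t,t}(H_n(t)),\qquad
\alpha(t)X^-(t)\beta(t-c)=\Lambda_{t,t-c}\bigl(\xi_nH_n(t-r)\xi_n^*\bigr).
\end{equation}

In the first equation put $u=t$ and let $w\to t$. Then $b=0$, $a=\alpha=[1]$, $a^*,\beta\to[1]^*$, $b^*\to0$, and $b^*Y_2\to-[1]^*X^{[n-1]}_{jk}(t)$. Therefore
\[
X^+(t)=F_{jn}(t)H_n(t)E_{nk}(t)+X^{[n-1]}_{jk}(t)H_n(t)=X^{[n]}_{jk}(t).
\]

For the second equation we use quasi-periodicity. Under $t\mapsto t-r$, the functions $b,a,\alpha$ are multiplied by a common scalar times $1,\,q^2,\,q^{-2\pi_{jn}}$, respectively. Under $s\mapsto s-r^*$, the functions $b^*,a^*,\beta$ are multiplied by a common scalar times $1,\,q^2,\,q^{2P_{kn}}$. Let $\nu$ be the product of the two scalars. We have $F\xi_n=q^2\xi_nF$ and $\xi_n^*E=q^2E\xi_n^*$, and both rules also hold for $Y_1,Y_2$. Thus
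\[
\nu\,\Lambda_{t,s}(\xi_nZ\xi_n^*)=\xi_n\,\Lambda_{t-r,\,s-r^*}(Z)\,\xi_n^*.
\]
Put $s=t-c$, so that $s-r^*=t-r$, and apply the first equation of \eqref{Xpm} at $t-r$. This substitution is made coefficientwise in $z_t$. It respects multiplication by theta functions, since their $m$-th coefficients are divisible by $p^{m(m-1)/2}$. We obtain
\[
X^-(t)=q^{-2\pi_{jn}}\xi_n\,X^+(t-r)\,\xi_n^*q^{2P_{kn}}=\xi_jX^+(t-r)\xi_k^*.
\]

If $j<k=n$, the same argument applies with $\beta=1$ and $\Lambda(Z)=aFZ-bZF$, and gives $X^+=F_{jn}H_n$. If $k<j=n$, it applies with $\alpha=1$ and $\Lambda(Z)=a^*ZE-b^*EZ$, and gives $X^+=H_nE_{nk}$.
\end{pf}

\noindent{\it Remark.} Formula \eqref{C2} contains the commutator $[E^+_{N,j},F^+_{j,N}]$ that was left unchecked at the end of \cite[Appendix C]{KK}.

\section{Proof of the $RLL$-relation}

\subsection{Passing to the next rank}

The Drinfeld generators of $U_q(\slh_{N+1})$ with index $j<N$ satisfy the relations of $U_q(\slh_N)$. Let $M$ be irreducible, and let $\widetilde M$ be a Verma module over $U_q(\slh_{N+1})$ of level $c$ whose highest weight extends that of $M$. Its highest weight vector generates a highest weight $U_q(\slh_N)$-module, of which $M$ is a quotient. So it suffices to prove \eqref{RLL} on $\widetilde M$.

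The Verma modules of different levels have the same underlying space. After theta denominators in $v_{12}$ are cleared, each coefficient of \eqref{RLL} on this space is a Laurent polynomial in $q^{c/2}$. We may therefore assume $q^{2c}\ne1$.

On $\widetilde M$ we have the currents of rank $N+1$. After a common shift of the arguments, those $e_j,f_j,H_j$ with $j<N$ are the ones of rank $N$. We apply Section 4 to the larger algebra with $n=N$, and write $\Phi,\Psi,X$ for $\Phi^{[N]},\Psi^{[N]},X^{[N]}$.

\subsection{The product of the exchange relations}

Put $d(s,t)=(1-z_t/z_s)(1-q^{-2c}z_t/z_s)$. By \eqref{C1},
\[
d(s,t)\Phi_j(t)\Psi_k(s)=d(s,t)\Psi_k(s)\Phi_j(t).
\]
On each vector this series has exponents bounded below in both variables, so we may put $s=t$ in it. By \eqref{C1} again, the value is $-(1-q^{-2c})[1]^{-1}X_{jk}(t)$.

Multiplying \eqref{ZFf} by \eqref{ZFe} gives
\begin{multline*}
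[s_{12}-1]^*[t_{12}+1]\bar R(t_{12},\pi)\,\Phi^{(1)}(t_1)\Phi^{(2)}(t_2)\Psi^{(1)}(s_1)\Psi^{(2)}(s_2)\\
=[t_{12}-1]\,\Phi^{(2)}(t_2)\Phi^{(1)}(t_1)\Psi^{(2)}(s_2)\Psi^{(1)}(s_1)\,[s_{12}+1]^*\bar R^*(s_{12},P).
\end{multline*}
Multiply by $\prod_{i,i'}d(s_i,t_{i'})$, interchange the two middle currents on each side, and put $s_1=t_1$, $s_2=t_2$. Both sides now send each vector to a Laurent polynomial, so we can cancel $d(t_1,t_2)d(t_2,t_1)$. Hence
\begin{equation}\label{RXX}
\bar R(t_{12},\pi)X^{(1)}(t_1)X^{(2)}(t_2)=\frac{[t_{12}-1][t_{12}+1]^*}{[t_{12}+1][t_{12}-1]^*}\,X^{(2)}(t_2)X^{(1)}(t_1)\bar R^*(t_{12},P).
\end{equation}

\subsection{The scalar factor}

By its definition, $X_{jk}=\sum_mF_{jm}H_m\cdots H_NE_{mk}$. Let $K_m$ denote the currents of rank $N$, and put $S(t)=K_N(t)^{-1}H_N(t)$, so that $H_m\cdots H_N=K_mS$. By \eqref{Kf} and its mirror image, $H_N$ and $K_N$ conjugate the $e_j,f_j$ with $j<N$ in the same way. So $S$ commutes with these currents, and by \eqref{ef} with the corresponding $H_j$. It also commutes with $P_{jk}$ and $\pi_{jk}$ for $j,k\le N$. Therefore $X(t)=L(t)S(t)$.

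Apart from commuting zero modes, $S$ and $K_N$ are exponentials of the Heisenberg generators. So $S(t_1)$ commutes with $S(t_2)$ and with $K_N(t_2)$ up to invertible scalar functions. Since $K_m=H_m\cdots H_{N-1}K_N$, it commutes with the whole matrix $L(t_2)$ up to one such function.

Cancelling the factors $S$ in \eqref{RXX}, we obtain \eqref{RLL} with some scalar function in place of $\rho$. As $L_{NN}=K_N$, the entry with all indices equal to $N$ identifies this function with $\rho$, by \eqref{KK}. This proves Theorem \ref{main}.\hfill Q.E.D.

\appendix
\section{Complex $p$ and the Original Gauge}

\subsection{Convergence}

Fix $z_{v_1},z_{v_2}$ and generic dynamical variables. Each matrix element of $L^{(1)}(v_1)L^{(2)}(v_2)$ is a finite sum of contour integrals. The integrands are rational functions times infinite products that tend to $1$ as $p\to0$. Choose the contours independently of $p$, separating the poles as above. For small $|p|$ the poles of the infinite products lie close to $0$ or $\infty$. The integrals are then holomorphic in $p$, and our formal series are their Taylor series. Thus \eqref{RLL} holds for small complex $p$, and wherever its two sides are defined by analytic continuation.

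\subsection{Fractional powers}

Let $[v]_0=q^{v^2/r}[v]$ be the theta function of \cite{KK}. The corresponding kernel is $\om_0(v,s)=q^{(2vs+1)/r}\om(v,s)$. Put $\lambda_j=-P_{\bar\ep_j}$ and $\mu_j=\lambda_j-h_{\bar\ep_j}$, so that $P_{jl}=\lambda_j-\lambda_l$ and $\pi_{jl}=\mu_j-\mu_l$. The zero modes of \cite{KK} can be written as $e^{Q_{\bar\ep_j}}=T_je^{\eta_j}e^{\eta_j^*}$, where the only nonzero commutators of the $\eta$'s are
\[
[\eta_j,\eta_k]=\frac{\log q}r\,\mathrm{sgn}(j-k),\qquad [\eta^*_j,\eta^*_k]=-\frac{\log q}{r^*}\,\mathrm{sgn}(j-k).
\]
Set $G_j(v)=q^{(2v+1)\mu_j/r}e^{\eta_j}$ and $G^*_j(v)=e^{\eta_j^*}q^{-(2v+1+c)\lambda_j/r^*}$. In our variables, the currents $F_j,E_j,K^+_j$ of \cite{KK} are
\[
q^{-1/r}G_jf_jG_{j+1}^{-1},\qquad q^{-1/r^*}G_{j+1}^{*-1}e_jG_j^*,\qquad G_jK_jG_j^*,
\]
where each $G$ is taken at the argument of the current. This holds up to constants for the first two, and up to a scalar function independent of $j$ for the third. The three displayed currents satisfy \eqref{ef} with leading constant $-1/[1]_0$, which is the normalization of the half currents in \cite{KK}. The remaining freedom in the constants conjugates the $L$-operator by a constant diagonal matrix, and does not affect \eqref{RLL}.

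Unwinding the recursion \eqref{comp} gives
\[
F_{jl}(v)=\oint\!\cdots\!\oint\prod_{m=j}^{l-1}\om(t_{m+1}-t_m,\pi_{j,m+1}+1)\,f_j(t_j)\cdots f_{l-1}(t_{l-1}),\qquad t_l=v,
\]
and the mirror formula for $E_{lj}$. Reverse the order of the currents by \eqref{ff}, and move the functions of $\pi$ to the right. One obtains the integrands of \cite[Section 4]{KK}, with $[\ ]$ in place of $[\ ]_0$.

When $\om_0$ and the factors $G$ are restored, the fractional powers of the integration variables cancel. The half currents of \cite{KK} are thus $G_jF_{jl}G_l^{-1}$ and $G_l^{*-1}E_{lj}G_j^*$. Consequently
\[
\widehat L^+_{jk}(v)=G_j(v)L_{jk}(v)G_k^*(v)
\]
up to a scalar function. Substitute this in \eqref{RLL}. Relative to $\bar R^{jj}_{jj}$, the entries $\bar R^{jk}_{jk}$ acquire the factor $q^{(\mathrm{sgn}(k-j)-2v)/r}$, and the entries $\bar R^{kj}_{jk}$ acquire $q^{2v(\pi_{jk}-1)/r}$, where $v=v_{12}$. These factors turn $[\ ]$ into $[\ ]_0$ in $\bar R$. The mirror statement holds for $\bar R^*$. The overall scalar is again the exchange factor of $K_N^+$ with itself, which is $\rho^{+*}/\rho^+$. Since $R^+=\rho^+\bar R$, we conclude:

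\begin{cor}
The operator $\widehat L^+(v)$ satisfies \eqref{KKRLL} on every irreducible highest weight module of any level, in particular on the level one modules of \cite{KK}.
\end{cor}

\subsection{Corrected formulae}

The following readings of \cite{KK} have been used.
\begin{enumerate}
\item The exchange factor of $K^+_N$ is $\rho^{+*}/\rho^+$, not its inverse. This is what the operator products in \cite[Appendix A]{KK} give, and it is the form used in \cite{K18}.
\item The condition $\kappa\,a_{j,l}a^*_{j,l}[1]_0=q-q^{-1}$ is imposed for $l=j+1$, with $\kappa$ the constant relating $H_j^+$ to $K_jK_{j+1}^{-1}$. In general $a_{j,l}=\prod_{m=j}^{l-1}a_{m,m+1}$, and likewise for $a^*_{j,l}$.
\item The inner contours separate the poles accumulating at $0$ from those accumulating at $\infty$. For $F^+_{j,l}$, in the variables of \cite{KK}, this means $|qz_{m+1}|<|z_m|<|q^{-1}z_{m+1}|$. The printed inequality leaves the pole $z_m=qz_{m+1}$ outside. We take this to be a misprint, since the contour used here is that of \cite{AJMP}, whose vertex operators \cite{KK} identify with their own.
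\end{enumerate}

\end{document}
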